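# One identity for the Riesz representation theorems for positive operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jeu and Jiang proved three Riesz representation theorems for positive operators from $C_c(X)$ into a monotone complete ordered vector space, by three different arguments. We give one short proof of all three. It rests on a single identity between the inner and outer set functions of the operator. The only results it quotes are Urysohn's lemma and Dynkin's π–λ lemma. In particular, it uses neither Carathéodory's theorem nor the scalar Riesz theorem. One of the three hypotheses in the normed case turns out to be unnecessary.

## 1. Setting and statement

Throughout, $X$ is a locally compact Hausdorff space and $E$ is a real partially ordered vector space with positive cone $E^+$. We assume that $E$ is *monotone complete*: every increasing net that is bounded above has a supremum.

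Adjoin a largest element $\infty$ to $E^+$, with $x+\infty=\infty$. In $E^+\cup\{\infty\}$, non-empty upward directed sets have suprema and non-empty downward directed sets have infima. Both commute with adding a constant. All suprema and infima below are of this kind, and a series means the supremum of its partial sums.

The space $E$ is *Archimedean*: if $x\in E$, $y\in E^+$ and $x\le y/k$ for all $k\ge1$, then $x\le0$. Indeed, $z=\inf_k y/k$ satisfies $z=z/2$.

The letters $K,L$ denote compact sets, and $U,V,W$ denote open sets. For $f\in C_c(X)$ with $0\le f\le1$, we write $f\prec A$ if $\operatorname{supp}f\subseteq A$, and $K\prec f$ if $f=1$ on $K$.

A *measure* is a countably additive map $\lambda$ from the Borel sets to $E^+\cup\{\infty\}$ with $\lambda(\emptyset)=0$. As in [1], it is

- *inner regular* at $A$ if $\lambda(A)=\sup_{K\subseteq A}\lambda(K)$;
- *weakly inner regular* at $A$ if $\lambda(A)=\sup_K\lambda(A\cap K)$;
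- *outer regular* at $A$ if $\lambda(A)=\inf_{V\supseteq A}\lambda(V)$.

It is *regular* if it is finite on compact sets, inner regular at open sets and outer regular at all Borel sets. Replacing "outer regular" by "weakly inner regular" defines *quasi-regular*.

The *order integral* of a Borel function $f\ge0$ is the supremum of the integrals of a sequence of simple functions increasing to $f$. For bounded $f$, the sequence $2^{-n}\lfloor2^nf\rfloor$ gives

$$\int f\,d\lambda=\sup_{n\ge1}\ 2^{-n}\sum_{k\ge1}\lambda\{f\ge k2^{-n}\}.\tag{1}$$

We use nothing about the integral beyond this formula. Signed functions are integrated by splitting $f=f^+-f^-$. A measure $\lambda$ *represents* an operator $\pi$ if $\pi f=\int f\,d\lambda$ for all $f$ in its domain.

We consider two alternative hypotheses on $E$.

**(R)** $E$ has a norm with the following properties.

- (R1) If $x_\alpha\downarrow0$, then $\|x_\alpha\|\to0$.
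- (R2) If $x_n\in E^+$ and $\sum\|x_n\|<\infty$, then $\sum x_n<\infty$.

**(N)** $E$ is *normal*: $x\ge0$ whenever $\varphi(x)\ge0$ for all positive order continuous functionals $\varphi$. Order continuity means that $x_\alpha\downarrow0$ implies $\varphi(x_\alpha)\to0$.

Given a positive linear operator $\pi:C_c(X)\to E$, define, for open $V$ and arbitrary $A\subseteq X$,

$$\mu(V)=\sup_{f\prec V}\pi f,\qquad \mu(A)=\inf_{V\supseteq A}\mu(V),\qquad \nu(A)=\sup_{K\subseteq A}\mu(K).\tag{2}$$

The two definitions of $\mu$ agree on open sets. Both $\mu$ and $\nu$ are monotone and vanish at $\emptyset$. Also $\nu\le\mu$, with equality on compact sets.

**Theorem.** *For every compact $K$,*

$$\mu(K)=\inf_{K\prec f}\pi f<\infty.\tag{3}$$

*Every regular measure representing $\pi$ equals $\mu$ on the Borel sets. Moreover, with $\mu$ and $\nu$ restricted to the Borel sets, the following hold.*

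**(a)** *Under (R), $\mu$ is a regular measure representing $\pi$.*

**(b)** *Under (N), the same holds if $\mu(X)<\infty$.*

**(c)** *Under (N), $\nu$ is the unique measure that represents $\pi$, is weakly inner regular at all Borel sets, and restricts to a regular measure on every relatively compact open set. It is quasi-regular. We have $\nu\le\mu$, with equality at open sets, at compact sets, and at all Borel sets $A$ with $\mu(A)<\infty$ or $\nu(A)=\infty$.*

**(d)** *If $\pi$ is the restriction of a positive operator $C_0(X)\to E$, then the measures in (a)–(c) represent that operator on all of $C_0(X)$.*

## 2. Previous results and what is new

Representation theorems of this type go back to Wright [4, 5]. Further proofs and extensions were given by Khurana [6] and Coquand [7]. Those results concern Baire measures or weaker forms of regularity.

Parts (a), (b) and (c) are the three main results of de Jeu and Jiang [1, Theorems 4.2, 5.4 and 5.6]. I know of no proofs other than theirs; their 2025 sequel [3] quotes the first two from [1]. Their proofs run as follows.

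- For (a), partitions of unity and a duality argument show that $\mu$ is an outer measure. A chain of claims about compact and open sets then shows that Borel sets are Carathéodory measurable. Finally, a vector-valued Carathéodory theorem from [2] is applied.
- For (b), the scalar Riesz theorem is applied to each $\varphi\circ\pi$, and its conclusions are transferred back to $E$.
- For (c), part (b) is applied on each relatively compact open set and the resulting measures are glued. The comparison with regular measures needs a separate inner regularity theorem [1, Proposition 3.6].

Even for $E=\mathbb R$, short proofs such as Garling's [8] quote Carathéodory's extension theorem. Rudin's direct proof [9, Theorem 2.14] avoids it, but takes ten steps and builds a σ-algebra by hand.

**What is new** is the proof. We show directly from (2), before any additivity is known, that

$$\mu(W)=\nu(A)+\mu(W\setminus A)$$

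for every open $W$ and *every* subset $A\subseteq W$. Special cases of this identity give inner regularity at open sets, finite subadditivity, and superadditivity. The identity also shows that the equality $\nu=\mu$ passes to complements in open sets of finite measure, so Dynkin's lemma applies.

No measurability criterion or partition of unity is therefore needed. There is also nothing to transfer or glue, since the measure in (c) is just $\nu$. Hypotheses (R) and (N) enter only through Lemma 2.

The proof gives two small improvements.

1. Theorem 4.2 of [1] assumes, besides (R), that the norm bounded positive σ-order continuous functionals determine the order. We do not need this.
2. Part (d) does not assume that the measure is finite or that $C_0(X)$ consists of integrable functions; compare [1, Lemmas 6.1 and 6.3].

**Credit for the ingredients.** The definitions (2) and the strategy of comparing inner and outer measure are classical; see [9]. For a real measure that has already been constructed, the identity is Lebesgue's relation between inner and outer measure [10, §14]. Lemma 4 adapts the usual slicing argument, found in [11, Theorem 7.2] and [1], and the uniqueness argument is standard. The weights in Lemma 2 are the usual device for passing from norm convergence to relatively uniform convergence in a Banach lattice.

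## 3. The proof

We quote two textbook facts.

*Urysohn's lemma* [9, 2.12]. If $K\subseteq U$, there is $g$ with $K\prec g\prec U$. Replacing $g$ by $\min(2g,1)$, we may assume that $g=1$ on a neighbourhood of $K$.

*Dynkin's lemma* [12, Theorem 3.2]. Let $\mathcal D$ be a family of subsets of a set $S$ that contains $S$ and is closed under complements and countable disjoint unions. If $\mathcal D$ contains a family closed under finite intersections, then it contains the σ-algebra generated by that family.

**Lemma 1.** *For every open $W$ and every $A\subseteq W$,*

$$\mu(W)=\nu(A)+\mu(W\setminus A).\tag{$*$}$$

*Proof.* ($\ge$) Let $K\subseteq A$ and $f\prec W\setminus K$. If $g\prec W\setminus\operatorname{supp}f$, then $f+g\prec W$. Taking the supremum over $g$ gives

$$\mu(W)\ge\pi f+\mu(W\setminus\operatorname{supp}f)\ge\pi f+\mu(K).$$

The supremum over $f$ gives $\mu(W)\ge\mu(W\setminus K)+\mu(K)\ge\mu(W\setminus A)+\mu(K)$. Now take the supremum over $K$.

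($\le$) Let $f\prec W$ and $V\supseteq W\setminus A$. Then $K=\operatorname{supp}f\setminus V$ is a compact subset of $A$. Given $U\supseteq K$, choose $g\prec U$ equal to $1$ on a neighbourhood of $K$. Then $f(1-g)\prec V$ and $f\le g+f(1-g)$, so

$$\pi f\le\mu(U)+\mu(V).$$

The infimum over $U$ gives $\pi f\le\mu(K)+\mu(V)\le\nu(A)+\mu(V)$. Now take the infimum over $V$ and the supremum over $f$. ∎

We record three consequences.

**(i)** *$\nu(W)=\mu(W)$ for open $W$.* Take $A=W$.

**(ii)** *If $f\prec\bigcup_nV_n$, then $\pi f\le\mu(V_1)+\dots+\mu(V_N)$ for some $N$.* By compactness, $f\prec V_1\cup\dots\cup V_N$ for some $N$. And $\mu$ is finitely subadditive on open sets, since

$$\mu(U\cup V)=\nu(U)+\mu(V\setminus U)\le\mu(U)+\mu(V).$$

**(iii)** *$\sum_n\nu(A_n)\le\nu(\bigcup_nA_n)$ for disjoint sets $A_n$.* If $K,L$ are disjoint and $W\supseteq K\cup L$, then

$$\mu(K)+\mu(L)\le\nu(K)+\mu(W\setminus K)=\mu(W).$$

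Hence $\mu(K)+\mu(L)\le\mu(K\cup L)$. Taking suprema gives (iii) for two sets, and induction then bounds every partial sum.

**Lemma 2.** *Let $A=\bigcup_{n\ge1}A_n$. Assume either (R), or (N) together with $\mu(A)<\infty$. Then $\mu(A)\le\sum_n\mu(A_n)$.*

*Proof.* We may assume that $s=\sum_n\mu(A_n)$ is finite.

Assume (R). By (R1), for all $n,k\ge1$ there is an open set $V_{nk}\supseteq A_n$ with

$$\mu(V_{nk})=\mu(A_n)+d_{nk},\qquad d_{nk}\in E^+,\qquad\|d_{nk}\|\le2^{-n-k}.$$

By (R2), $y=\sum_{n,k}k\,d_{nk}$ is finite. For each $k$, (ii) gives

$$\mu(A)\le\mu\Big(\bigcup_nV_{nk}\Big)\le s+y/k.$$

The Archimedean property yields $\mu(A)\le s$.

Assume instead (N) and $\mu(A)<\infty$. Fix $W\supseteq A$ with $\mu(W)<\infty$. Let $\varphi$ be a positive order continuous functional and let $\varepsilon>0$. Choose open sets $V_n$ with $A_n\subseteq V_n\subseteq W$ and $\varphi(\mu(V_n))\le\varphi(\mu(A_n))+2^{-n}\varepsilon$. Their union $V$ has $\mu(V)<\infty$, and (ii) gives

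$$\varphi(\mu(A))\le\varphi(\mu(V))=\sup_{f\prec V}\varphi(\pi f)\le\varphi(s)+\varepsilon.$$

Since $\varepsilon$ and $\varphi$ are arbitrary, normality yields $\mu(A)\le s$. ∎

**Lemma 3.** *Under (R) or (N), $\nu(A)=\mu(A)$ for every Borel set $A$ with $\mu(A)<\infty$.*

*Proof.* Every such set lies in an open set $W$ with $\mu(W)<\infty$. Fix $W$ and put

$$\mathcal D=\{A\subseteq W:\nu(A)=\mu(A)\}.$$

By (i), $\mathcal D$ contains the open subsets of $W$. It is closed under complements in $W$, because $(*)$ gives

$$\nu(A)+\mu(W\setminus A)=\mu(W)=\nu(W\setminus A)+\mu(A),$$

and all terms are finite. If $A$ is the disjoint union of sets $A_n\in\mathcal D$, then Lemma 2 and (iii) give

$$\mu(A)\le\sum_n\mu(A_n)=\sum_n\nu(A_n)\le\nu(A)\le\mu(A),\tag{4}$$

so $A\in\mathcal D$. By Dynkin's lemma, $\mathcal D$ contains all Borel subsets of $W$. ∎

In the next lemma, $\mathcal C$ is the domain of $\pi$. This is $C_c(X)$ or, in the situation of (d), $C_0(X)$.

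**Lemma 4.** *Formula (3) holds. Every measure that agrees with $\mu$ on compact sets represents $\pi$ on $\mathcal C$.*

*Proof.* For $g\in\mathcal C$ we have

$$g\prec K\ \Rightarrow\ \pi g\le\mu(K),\qquad\qquad\chi_K\le g\ \Rightarrow\ \mu(K)\le\pi g.\tag{5}$$

The first implication is immediate from (2). For the second, the open set $V=\{(1+\frac1m)g>1\}$ contains $K$, and every $f\prec V$ satisfies $f\le(1+\frac1m)g$. So $\mu(K)\le\pi g+\frac1m\pi g$ for all $m\ge1$, and the Archimedean property applies.

Given $V\supseteq K$, choose $K\prec f\prec V$. Then $\mu(K)\le\pi f\le\mu(V)$. Together with (5), this proves (3).

Now let $0\le f\in\mathcal C$ and $\varepsilon=2^{-n}$. Put

$$K_k=\{f\ge k\varepsilon\}\quad(k\ge1),\qquad g_k=\min\big(1,(f/\varepsilon-k)^+\big)\quad(k\ge0).$$

The sets $K_k$ are compact, and $f=\varepsilon\sum_{k\ge0}g_k$ is a finite sum. For $k\ge1$ we have $g_k\prec K_k$ and $\chi_{K_k}\le g_{k-1}$. By (5), $\pi g_k\le\mu(K_k)\le\pi g_{k-1}$. Summing gives

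$$\pi f-\pi(\varepsilon g_0)\ \le\ \varepsilon\sum_{k\ge1}\mu(K_k)\ \le\ \pi f.$$

Here $\varepsilon g_0=\min(\varepsilon,f)\le\sqrt\varepsilon\sqrt f$, and $\sqrt f\in\mathcal C$. By the Archimedean property, the supremum over $n$ of the middle term is $\pi f$. By (1), it is also the integral of $f$. ∎

### Proof of the Theorem

Formula (3) is in Lemma 4. That lemma also gives all the representation statements, including (d), once $\mu$ or $\nu$ is known to be a measure. So let $A$ be the disjoint union of Borel sets $A_n$.

*Existence in (a) and (b).* Here Lemma 2 applies to all sets. If every $\mu(A_n)$ is finite, then (4) holds by Lemma 3, so $\mu(A)=\sum_n\mu(A_n)$. Otherwise both sides are $\infty$. Thus $\mu$ is a measure. It is regular by (2), (3) and (i).

*Existence in (c).* For $K\subseteq A$, Lemmas 2 and 3 give

$$\mu(K)\le\sum_n\mu(K\cap A_n)=\sum_n\nu(K\cap A_n)\le\sum_n\nu(A_n).$$

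Taking the supremum over $K$ and using (iii), we see that $\nu$ is a measure.

By its definition, $\nu$ is inner regular, and hence weakly inner regular, at every Borel set. By (3) it is quasi-regular. The comparison with $\mu$ follows from $\nu\le\mu$, (i) and Lemma 3. If $U$ is relatively compact, then $\mu(U)<\infty$. So $\nu=\mu$ on the Borel subsets of $U$, and $\nu$ is regular on $U$.

*Uniqueness.* Let $\lambda$ represent $\pi$ and restrict to a regular measure on an open set $U$. Let $V\subseteq U$. By (1),

$$K\prec f\prec V\quad\Longrightarrow\quad\lambda(K)\le\pi f\le\lambda(V).$$

Taking $K=\emptyset$ gives $\mu(V)\le\lambda(V)$. Urysohn's lemma and inner regularity give $\lambda(V)\le\mu(V)$. By outer regularity, $\lambda=\mu$ on all Borel subsets of $U$. The case $U=X$ shows that every regular representing measure is $\mu$.

If $\lambda$ has the three properties listed in (c), apply this to all relatively compact $U$. Every compact set lies in such a $U$, so for every Borel set $B$,

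$$\lambda(B)=\sup_K\lambda(B\cap K)=\sup_K\mu(B\cap K).$$

This determines $\lambda$. ∎

## 4. Supplements

### The remaining assertions of [1, Theorems 4.2 and 5.4]

By (2), $\mu(X)$ is finite exactly when $\{\pi f:f\prec X\}$ is bounded above in $E$. If $X$ is compact, $\pi\mathbf 1$ is such a bound.

Suppose that (R) holds and $\mu(X)<\infty$, and let $f\in C_c(X)$ with $\|f\|_\infty\le1$. Then $0\le\pi(f^\pm)\le\mu(X)$. So $\|\pi\|\le2\|\mu(X)\|$ if the norm is monotone on $E^+$.

If $E$ is moreover a normed vector lattice, then $|\pi f|\le\pi|f|\le\mu(X)$, so $\|\pi\|\le\|\mu(X)\|$. Equality holds because, by (R1), the net $(\pi f)_{f\prec X}$ converges to $\mu(X)$ in norm.

Finally, every normed vector lattice satisfying (R) is a Banach lattice with order continuous norm. Order continuity is (R1), and the standard argument for completeness is as follows. Let $x_n\ge0$ with $\|x_n\|\le4^{-n}$. By (R2), $x=\sum x_n$ and $y=\sum2^nx_n$ are finite, and

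$$0\le x-\sum_{n\le N}x_n\le2^{-N}y.$$

So $\sum x_n$ converges in norm. Apply this to the positive and negative parts of the increments of a sufficiently fast subsequence of a Cauchy sequence.

### The representation theorem for $C_0(X)$

In [1], $E$ is called *quasi-perfect* if it is normal and an increasing net in $E^+$ has a supremum in $E$ whenever every positive functional is bounded on it. Such a space is monotone complete.

Let $E$ be quasi-perfect and let $\pi:C_0(X)\to E$ be positive. Positive functionals on $C_0(X)$ are bounded, so every positive functional on $E$ is bounded on the net $(\pi f)_{f\prec X}$. Hence $\mu(X)<\infty$, as observed in [1]. Parts (b) and (d) now give [1, Theorem 6.8].

### The finiteness assumption in (b) is needed

Let $\mathbb N\cup\{\omega\}$ be the one-point compactification of $\mathbb N$. Put

$$X=\mathbb N\times(\mathbb N\cup\{\omega\}),\qquad E=\ell^\infty(\mathbb N\times\mathbb N),\qquad(\pi f)(n,k)=n\,f(n,k)$$

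for $f\in C_c(X)$. The space $E$ is monotone complete and normal.

The values of $\mu$ on the basic neighbourhoods of $(n,\omega)$ are $n\chi_{\{n\}\times[m,\infty)}$, which decrease to $0$ as $m\to\infty$. So $\mu\{(n,\omega)\}=0$.

On the other hand, an open set containing $\mathbb N\times\{\omega\}$ contains an isolated point $(n,k_n)$ for each $n$. The operator $\pi$ sends the indicator of that point to an element of norm $n$. Hence $\mu(\mathbb N\times\{\omega\})=\infty$.

Thus $\mu$ is not a measure, and by the Theorem no regular measure represents $\pi$. The passage from $\mu$ to $\nu$ in (c) is therefore necessary.
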